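\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\def\vol{\operatorname{vol}}
\def\eps{\varepsilon}
\def\mA{\mathcal{A}}
\def\mD{\mathcal{D}}
\def\mS{\mathcal{S}}
\def\mT{\mathcal{T}}
\def\mX{\mathcal{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Dfn}[1]{\emph{#1}}

\title{Counting the quivers in infinite mutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a connected quiver $Q$ with $n\geq3$ vertices, let $a_Q(N)$ be the number of non-isomorphic quivers with at most $N$ arrows in its mutation class. We prove that $a_Q(N)/(\log N)^{2n-4}$ converges in $[0,\infty]$ for every $Q$, and we give a formula for the limit. The limit is zero only for finite classes, and it is finite for almost all quivers. This yields the asymptotic number of cluster-tilted algebras of generic wild type. For $n=3$ the result contains the main term of Zagier's count of Markov triples.
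\end{abstract}
\maketitle

\section{Introduction}

The quivers attached to the seeds of a skew-symmetric cluster algebra \cite{FZ} form a mutation class, and a basic enumerative problem is to count the members of such a class. If the class contains an acyclic quiver $Q$, this amounts to counting the basic cluster-tilted algebras of type $Q$ over an algebraically closed field. Indeed, the quivers of these algebras are exactly the members of the class \cite{BMR}, and each algebra is determined by its quiver \cite{BIRS}.

The problem was solved for type $A_n$ by Torkildsen \cite{To}, for type $D_n$ by Buan and Torkildsen \cite{BT}, and for type $\tilde A_n$ by Bastian, Prellberg, Rubey and Stump \cite{BPRS}. These classes are finite, which is rare: by Felikson, Shapiro and Tumarkin \cite{FST}, all but eleven of the finite classes of connected quivers with at least three vertices come from surfaces. For the remaining classes the question has to be asked asymptotically. We write $a_Q(N)$ for the number of isomorphism classes of quivers which are mutation equivalent to $Q$ and have at most $N$ arrows.

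Infinite classes have mostly been measured by the number of mutations rather than the number of arrows. In that sense they grow exponentially, compare \cite{FSTT}. Warkentin \cite{Wa} showed that most of their members are quivers of a special kind, called forks, which are arranged in trees. This structure was developed further in \cite{Er,FN,BN}. Counting by arrows is classical in one example. The class of the oriented triangle with three arrows on each side corresponds to the Markov triples, and Zagier's theorem \cite{Za} gives $a_Q(N)\sim c(\log N)^2$. For the Markov--Hurwitz equations in more variables, the exponent of the logarithm is in general not an integer \cite{Ba,GMR}. We know of no earlier asymptotic formula for $a_Q(N)$ for an infinite class of connected quivers with more than three vertices.

To state the result we need one construction. The vertices of a fork $G$ form two polygons with a common vertex, see Definitions~\ref{def:shape} and~\ref{def:fork}. If $q_{uv}$ is the number of arrows between $u$ and $v$, put
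$$
H(G)=\sum_T\prod_{uv\in T}\frac1{\log q_{uv}},
$$
where $T$ runs over all ways of triangulating both polygons, and the product is over all sides and diagonals of $T$. The forks in the class of $Q$ form a forest of rooted trees. The \Dfn{weight} of the class is
$$
\omega(Q)=\sum_{F\text{ a root}}\ \lim_{t\to\infty}\ \sum_{G\text{ at depth $t$ below }F}H(G).
$$
We shall see that each of the inner limits exists and is positive and finite.

\begin{thm*}
For every connected quiver $Q$ with $n\geq3$ vertices,
$$
\lim_{N\to\infty}\frac{a_Q(N)}{(\log N)^{2n-4}}=\kappa_n\,\omega(Q)\in[0,\infty],
\qquad\text{where}\quad
\kappa_n=\frac{n}{2\,C_{n-2}\,\pi^{2n-4}}\,[t^{2n-4}]\sec^4t .
$$
Here $C_m=\frac1{m+1}\binom{2m}m$, and $[t^m]$ extracts the coefficient of $t^m$. Moreover:
\begin{enumerate}
\item $\omega(Q)=0$ if and only if the mutation class of $Q$ is finite;
\item $0<\omega(Q)<\infty$ if any two vertices of $Q$ are joined by at least three arrows and no single mutation of $Q$ lowers the number of arrows between two vertices.
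\end{enumerate}
\end{thm*}

Thus no infinite class grows more slowly than $(\log N)^{2n-4}$, and this smallest rate is also the typical one:

\begin{cor*}
Fix $n\geq3$. We have $a_Q(N)\sim\kappa_n\omega(Q)(\log N)^{2n-4}$ with $0<\omega(Q)<\infty$ for all but a proportion $O(M^{-1/2})$ of the quivers on $\{1,\dots,n\}$ with at most $M$ arrows between any two vertices.

The same formula holds for every acyclic quiver $Q$ with at least three arrows between any two vertices. It then counts the cluster-tilted algebras of type $Q$ whose quiver has at most $N$ arrows.
\end{cor*}

The value $\omega(Q)=\infty$ does occur, see Remark~\ref{rmk:double}. In that case the theorem does not determine the order of growth.

The exponent has a geometric explanation. Felikson and Tumarkin \cite{FT} describe the seeds of an acyclic quiver with at least two arrows between any two vertices by arcs in a disc with $n$ punctures. The number $2n-4$ is the exponent in Mirzakhani's count \cite{Mi} of simple closed geodesics on a sphere with $n+1$ punctures. This analogy guides the proofs, but they use neither result and require no acyclic quiver in the class.

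Section~\ref{sec:prelim} contains what we need about forks. In Section~\ref{sec:linear} we replace mutation by a linear operation on metrics, which imitates its effect on the logarithms of the multiplicities. Linearisations of this kind are also the basis of \cite{Za,Ba,GMR}. The main new point is that a sum over triangulations is an exact harmonic function for our operation. This allows us to solve the linear counting problem and to evaluate $\kappa_n$. In Section~\ref{sec:quivers} we return to quivers and prove the theorem and the corollary.

\section{Preliminaries}\label{sec:prelim}

Quivers have no loops or oriented $2$-cycles. Unless stated otherwise, they are connected and have a vertex set $V$ with $n\geq3$ elements. We put
$$d=2n-4.$$
The \Dfn{multiplicity} $q_{uv}=q_{vu}$ is the number of arrows between $u$ and $v$, and $|Q|$ is the total number of arrows. An \Dfn{array} is a family $x=(x_{uv})$ of non-negative reals indexed by the two-element subsets of $V$. Its \Dfn{size} $|x|$ is its largest entry. Inequalities between arrays and functions of arrays are understood entrywise.

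\subsection{Quiver mutation}

A vertex $k$ \Dfn{separates} $u$ and $v$ if $u\to k\to v$ or $v\to k\to u$. The \Dfn{mutation} $\mu_kQ$ is obtained by adding $q_{uk}q_{kv}$ arrows $u\to v$ whenever $u\to k\to v$, cancelling oriented $2$-cycles, and reversing the arrows at $k$. Mutation is an involution, preserves connectedness, and commutes with restriction to a set of vertices containing $k$. Since $|Q|\geq2$, we have
\begin{equation}\label{eq:square}
|\mu_kQ|\leq|Q|+|Q|^2/4\leq|Q|^2 .
\end{equation}
We denote multiplicities after a mutation by $q'$.

\begin{lem}\label{lem:triangle}
Let $k$ separate $u$ and $v$, with $q_{kv}\geq3$. If $u,k,v$ form an oriented triangle, assume that $q_{uv}\leq q_{uk}$. Then they form an oriented triangle in $\mu_kQ$, and $q'_{uv}\geq(q_{kv}-1)q_{uk}$ and $q'_{uv}>q_{uv}$.
\end{lem}

\begin{proof}
We add $q_{uk}q_{kv}$ arrows. Cancellation occurs only in an oriented triangle, and then $q_{uv}\leq q_{uk}$ of the new arrows are cancelled.
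\end{proof}

\subsection{Forks in infinite mutation classes}

We write lists of vertices by juxtaposition. For a list $J$ containing $k$, the parts before and after $k$ are $J_{<k}$ and $J_{>k}$.

\begin{Def}\label{def:shape}
A \Dfn{shape} $\sigma=(r;J,I)$ consists of a vertex $r$, the \Dfn{pivot}, and two lists $J$ and $I$, the \Dfn{segments}, such that $rJI$ lists each vertex once. It is \Dfn{proper} if neither segment is empty. Its two \Dfn{polygons} have the cyclically ordered vertices $rJ$ and $Ir$.

A shape orients all pairs of vertices: $u\to v$ if $u$ precedes $v$ in $JI$, and $i\to r\to j$ for $i\in I$ and $j\in J$. For $k\neq r$ put
$$
\sigma k=\begin{cases}
(k;\ rJ_{<k},\ J_{>k}I)&\text{if }k\in J,\\
(k;\ JI_{<k},\ I_{>k}r)&\text{if }k\in I.
\end{cases}
$$
A \Dfn{word} for $\sigma$ is a sequence $w=k_1\cdots k_t$ of vertices, $t\geq0$, with $k_1\neq r$ and $k_{s+1}\neq k_s$. We define $\sigma w$ by applying the letters from left to right.
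\end{Def}

The segments of $\sigma k$ consist of the in-neighbours and the out-neighbours of $k$ in $\sigma$. If $\sigma$ is proper, so is $\sigma k$. All our constructions are compatible with relabelling the vertices. They are also compatible with \Dfn{reversal}, which reverses all arrows, and hence exchanges and reverses the two segments.

\begin{Def}\label{def:fork}
A \Dfn{fork} is a quiver oriented according to a proper shape $(r;J,I)$, such that all multiplicities are at least $3$ and $q_{ji}>\max(q_{jr},q_{ri})$ for all $j\in J$ and $i\in I$.
\end{Def}

This is \cite[Definition 2.1]{Wa}, except that we exclude the multiplicity $2$. The pivot is called the point of return there. The next lemma is a form of \cite[Lemma 2.5]{Wa}.

\begin{lem}\label{lem:fork}
Let $F$ be a fork of shape $\sigma=(r;J,I)$ and let $k\neq r$. Then $Fk:=\mu_kF$ is a fork of shape $\sigma k$. If $k$ separates $u$ and $v$, then $q'_{uv}>q_{uv}$ and $q'_{uv}\geq\frac23q_{uk}q_{kv}$. All other multiplicities are unchanged.
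\end{lem}

\begin{proof}
Every oriented triangle of $F$ contains $r$. If it consists of $u$, $k$ and $v=r$, then $q_{uv}<q_{uk}$. So Lemma~\ref{lem:triangle} applies to every separated pair. Finally, $\frac23q_{uk}q_{kv}>\max(q_{uk},q_{kv})$.
\end{proof}

We call the forks $Fk$ the \Dfn{children} of $F$, and the forks $Fw$ its \Dfn{descendants}. A \Dfn{root} is a fork which is not a child of any fork. In an oriented triangle of a fork, the pivot is opposite to the unique largest multiplicity. Hence a fork determines its shape and has no non-trivial automorphism. A child determines its parent, by mutation at the pivot, and has more arrows than its parent. It follows that
\begin{equation}\label{eq:forest}
\text{up to isomorphism, every fork is $Fw$ for a unique root $F$ and a unique word $w$.}
\end{equation}

\begin{lem}\label{lem:spread}
Let $\sigma$ be a proper shape. Suppose that arrays $\xi^w$ are given for all words, that $\xi^{wk}\geq\xi^w$, and that $\xi^{wk}_{uv}\geq\xi^w_{uk}+\xi^w_{kv}$ whenever $k$ separates $u$ and $v$ in $\sigma w$. Then there is a word $w$ with at most $3n$ letters such that all entries of $\xi^w$ are at least $|\xi^\emptyset|$, and one segment of $\sigma w$ is a single vertex.
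\end{lem}

\begin{proof}
Let $\xi^\emptyset_{ab}=|\xi^\emptyset|$. Apply the letters $a,b,a$, omitting the first if $a$ is the pivot. The last letter separates $b$ from all remaining vertices. Afterwards $b$ forms a segment on its own, and all entries $\xi_{bc}$ are at least $|\xi^\emptyset|$. Now repeat this with $(b,c)$ in place of $(a,b)$, for each $c\neq b$.
\end{proof}

By Lemma~\ref{lem:fork}, this applies to the arrays $\log(q/2)$ of the descendants of a fork.

Every infinite class contains a fork \cite[Theorem 3.2]{Wa}. We need a uniform version of this, in the spirit of \cite[Section 5]{Wa}, and include a proof for our notion of fork.

\begin{lem}\label{lem:near}
There is a number $m=m(n)$ with the following property. If $Q$ has an infinite mutation class, or a multiplicity at least $3$, then at most $m$ mutations turn $Q$ into a fork.
\end{lem}

\begin{proof}
Only $5^{\binom n2}$ quivers on $V$ have all multiplicities at most $2$. So we may assume that some multiplicity is at least $3$. Choose a connected full subquiver on three vertices containing it.

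If this subquiver is acyclic, list its vertices so that all arrows point forwards. Mutation at the first vertex moves it to the end of the list. After at most two such steps the middle vertex is adjacent to both others, and mutation there produces an oriented triangle. None of the three multiplicities has decreased. In an oriented triangle with multiplicities $a\leq b\leq c$, where $c\geq3$, one mutation replaces $a$ by $bc-a$. This number is at least $2$, and it exceeds $c$ if $b\geq2$. Three such steps therefore give a fork on three vertices.

Now suppose that the full subquiver on $U\neq V$ is a fork, and let $z\notin U$ be adjacent to $U$. It suffices to produce a fork on $U\cup\{z\}$ in a bounded number of steps. We only mutate at vertices of $U$ other than the current pivot. By Lemma~\ref{lem:spread} we may assume that all multiplicities within $U$ are at least $4$. Write $y_u=q_{zu}$ for $u\in U$.

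Suppose that $y$ is maximal only at the pivot $r$. Choose $k\in U\setminus\{r\}$ which $r$ does not separate from $z$. Mutation at $k$ preserves $y_k$ and does not lower $y_r$. So we may assume that $y$ is maximal at a vertex $k$ other than the pivot. Mutate at $k$. By Lemma~\ref{lem:triangle}, each $v\in U$ separated from $z$ gets $y'_v\geq(q_{kv}-1)y_k\geq3y_k$. The maximum of $y$ is now at least $3$ and is not attained at the pivot. Mutate once more at a vertex where it is attained. By the same estimate, the following holds, with $W$ a whole segment.
\begin{itemize}
\item[$(*)$] There is an interval $W$ in a segment of the shape $(r;J,I)$ of $U$ such that the full subquiver on $(U\setminus W)\cup\{z\}$ is a fork, whose shape is obtained by replacing $W$ by $z$.
\end{itemize}
If $W$ is empty, that is, merely a position in a segment, we are done. Otherwise we shorten $W$ as follows.

By reversal we may assume $W\subseteq J$. Let $k$ be the first vertex of $W$ at which $y|_W$ is maximal. Put $W'=W_{<k}$ if $z\to k$, and $W'=W_{>k}$ otherwise. Mutate at $k$. For $u\notin W$, any new arrows between $z$ and $u$ point in the same direction as the old ones. If there is a vertex $u\in W\setminus(W'\cup\{k\})$, then $y_k\geq1$; at least $4y_k$ arrows are added between $z$ and $u$, and at most $y_k$ of them are cancelled. Thus each $u\in U\setminus(W'\cup\{k\})$ is now joined to $z$ by at least three arrows. They point towards $z$ if $u$ precedes $W'$ in $rJI$, and away from $z$ otherwise. If we had $k\to z$, then now $y_r\geq y_k$.

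Next mutate at $r$, whose only in-neighbour in $U\cup\{z\}$ is $k$. The shape of $U$ becomes $(r;\,k,\,J_{<k}J_{>k}I)$. By Lemma~\ref{lem:triangle} we obtain at least $(q_{kr}-1)y_r>\max(q_{kr},y_r)$ arrows $k\to z$. Hence $(*)$ holds for $W'$.
\end{proof}

\section{A Linear Model}\label{sec:linear}

\subsection{States and a harmonic function}

For an array $x$ equipped with a shape $\sigma$, and a vertex $k$ other than the pivot, define the array $xk$ of shape $\sigma k$ by
$$
(xk)_{uv}=\begin{cases}
x_{uk}+x_{kv}&\text{if $k$ separates $u$ and $v$ in $\sigma$},\\
x_{uv}&\text{otherwise.}
\end{cases}
$$
This operation is linear and order preserving, and $|xk|\leq2|x|$. Suppose that $x$ satisfies the triangle inequalities. Then so does $xk$, which is obtained by joining two subspaces at the point $k$, and we have $xk\geq x$. In particular, for proper shapes Lemma~\ref{lem:spread} applies to the arrays $xw$.

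\begin{Def}
A \Dfn{state} is a metric $x$ on $V$ with a shape $(r;J,I)$ such that $x_{ji}=x_{jr}+x_{ri}$ for $j\in J$ and $i\in I$. It is \Dfn{proper} if its shape is. We let $Z_x(L)$ be the number of words $w$ with $|xw|\leq L$.
\end{Def}

If $x$ is any metric with a shape, then $xk$ is a state. For a positive array $x$ and $m\geq2$, put
$$
A(v_1\cdots v_m)=\sum_T\prod_{e\in T}\frac1{x_e}.
$$
Here $T$ runs over the $C_{m-2}$ triangulations of the polygon $v_1\cdots v_m$, each regarded as a set of $2m-3$ sides and diagonals. Thus $A(v_1v_2)=1/x_{v_1v_2}$. For $m\geq3$, removing the triangle on the side $v_1v_m$ gives
\begin{equation}\label{eq:catalan}
x_{v_1v_m}A(v_1\cdots v_m)=\sum_{1<l<m}A(v_1\cdots v_l)A(v_l\cdots v_m).
\end{equation}
If $x$ has a proper shape $(r;J,I)$, we set
$$h(x)=A(rJ)A(Ir).$$
This function is decreasing and homogeneous of degree $-d$, and $h(x)\geq|x|^{-d}$. The function $H$ of the introduction is $h(\log q)$.

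\begin{lem}\label{lem:harmonic}
Every proper state $x$ with pivot $r$ satisfies $h(x)=\sum_{k\neq r}h(xk)$.
\end{lem}

\begin{proof}
Let $J=j_1\cdots j_a$ and $I=i_1\cdots i_b$. Put $\alpha_j=A(rJ_{\leq j})$ and $\beta_i=A(I_{\geq i}r)$. For $u<v$ in the list $JI$, let $\gamma_{uv}$ be the value of $A$ on the interval from $u$ to $v$. With $j$ ranging over $J$, $i$ over $I$, and $k$ over $JI$, put
$$
X=\sum_{j,i}x_{ji}\,\alpha_j\gamma_{ji}\beta_i,\qquad
Y=\sum_{j<k<i}\alpha_j\gamma_{jk}\gamma_{ki}\beta_i .
$$
Expand $x_{ji}\gamma_{ji}$ by \eqref{eq:catalan}, except for $(j,i)=(j_a,i_1)$, where it equals $1$. This gives
$$X=Y+\alpha_{j_a}\beta_{i_1}=Y+h(x).$$
Alternatively, write $x_{ji}=x_{jr}+x_{ri}$ and expand $x_{jr}\alpha_j$ and $x_{ri}\beta_i$. These two expansions produce the terms of $Y$ with $k\in J$ and with $k\in I$, respectively. The exceptional cases are $j=j_1$ and $i=i_b$, so
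$$
X=Y+\sum_i\gamma_{j_1i}\beta_i+\sum_j\alpha_j\gamma_{ji_b}.
$$
The arrays $x$ and $xk$ agree within each polygon of $xk$. Therefore $h(xi)=\gamma_{j_1i}\beta_i$ and $h(xj)=\alpha_j\gamma_{ji_b}$, and the claim follows.
\end{proof}

Let $S$ be a finite non-empty set of words which is closed under taking prefixes. Let $\partial S$ be the set of words $wk\notin S$ with $w\in S$. It is an \Dfn{antichain}: none of its words is a prefix of another. We have
\begin{equation}\label{eq:boundary}
\#\partial S=(n-2)\#S+1>\#S,\qquad\sum_{w\in\partial S}h(xw)=h(x).
\end{equation}
If $|xw|\leq L$ on $S$, then $h(xw)\geq(2L)^{-d}$ on $\partial S$. Hence every proper state satisfies
\begin{equation}\label{eq:upper}
Z_x(L)\leq2^dh(x)L^d .
\end{equation}

\subsection{The number of words of bounded size}

We first prove a lower bound matching \eqref{eq:upper}. It is important that it holds uniformly, even when the entries of $x$ have very different magnitudes.

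\begin{lem}\label{lem:lower}
There are $\delta>0$ and $K\geq1$, depending only on $n$, such that $Z_x(K|x|)\geq\delta h(x)|x|^d$ for all proper states $x$.
\end{lem}

\begin{proof}
Say that applying the letter $k$ to a state $y$ with pivot $r$ \Dfn{costs} $y_{rk}$. Let $\ell(w)$ be the total cost of applying $w$ to $x$. With each letter, the largest distance from the pivot grows by at most the cost. Hence
\begin{equation}\label{eq:cost1}
|xw|\leq2|x|+2\ell(w).
\end{equation}
If $y$ is proper and $u$ lies in the segment not containing $k$, then $(yk)_{ru}=y_{ru}+2y_{rk}$. So the sum of all entries grows by at least the cost, and
\begin{equation}\label{eq:cost2}
\ell(w)\leq n^2|xw|\qquad\text{if $x$ is proper.}
\end{equation}
Restriction to a subset containing the pivot commutes with the letters in that subset and preserves their costs.

We prove the following by induction on $n\geq1$. All implied constants depend only on $n$.
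\begin{itemize}
\item[$(**)$] Let $x$ be a state, proper or not, and let $L\geq|x|$. Let $T$ be a set of non-crossing sides and diagonals in its two polygons. Then there are $\gg\prod_{e\in T}(L/x_e)$ words of cost $O(L)$.
\end{itemize}
The lemma itself will be obtained in Step 1. We may assume that $T$ is maximal. For $n=1$ take the empty word. For $n=2$ there is one word of each length, and each letter costs the single entry of $x$. Now let $n\geq3$.

\emph{Step 1: $x$ is proper and $L=|x|$.} Call $e\in T$ short if $x_e<L/n$. By the triangle inequality, the graph of short edges on $V$ is disconnected. Each component avoiding the pivot lies in one segment. Choose such a component $W$ whose first and last vertices are as close together in the list as possible. Then $W$ is an interval. Otherwise some $u\notin W$ would lie between the ends of a short edge of $W$. Since $T$ is non-crossing, so would the whole component of $u$, contrary to the choice of $W$.

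Put $U=V\setminus W$. By induction there are $\gg\prod_{e\in T,\,e\subseteq U}(L/x_e)$ words $w'$ with letters in $U$ and cost $O(L)$. In $xw'$ the set $W$ is still an interval of a segment, with the same order and the same metric. Append the last vertex $k$ of $W$, which costs $O(L)$ by \eqref{eq:cost1}. The restriction of $xw'k$ to $W$ has shape $(k;W_{<k},\emptyset)$ and metric $x|_W$, and its polygon is $W$ in the original cyclic order. By induction we can append $\gg\prod_{e\in T,\,e\subseteq W}(L/x_e)$ words $w''$ with letters in $W$ and cost $O(L)$.

The words $w'kw''$ are distinct, and each edge $e\in T$ between $U$ and $W$ has $L/x_e\leq n$. This proves $(**)$ in the present case. Choosing $T$ to give the largest term of $h(x)$ and using \eqref{eq:cost1}, we obtain $Z_x(K|x|)\geq\delta h(x)|x|^d$.

\emph{Step 2: $x$ is proper and $L\geq|x|$.} Let $S=\{w:|xw|\leq L\}$. On $\partial S$ we have $L<|xw|\leq2L$. Step 1 and \eqref{eq:boundary} give
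$$
Z_x(2KL)\geq\sum_{w\in\partial S}Z_{xw}(K|xw|)\geq\delta h(x)L^d\geq\delta\prod_{e\in T}(L/x_e).
$$
All these words have cost $O(L)$ by \eqref{eq:cost2}.

\emph{Step 3: $x$ is not proper.} By reversal assume $I=\emptyset$. Then $T$ triangulates the polygon $rJ$, whose longest side $e_0$ satisfies $x_{e_0}\geq|x|/n$. Applying the last vertex of $J$ rotates the list $rJ$, preserves the metric, and costs at most $|x|$. There are at least $L/|x|\geq L/(nx_{e_0})$ integers $0\leq t\leq2nL/|x|$ such that, after $t$ rotations, $e_0$ joins the two ends of the list. For each of them, apply next the third vertex of the triangle of $T$ on $e_0$. The result is a proper state of size at most $2L$. Its polygons are triangulated by $T\setminus\{e_0\}$, with unchanged lengths. Now use Step 2 with $2L$. Different values of $t$ give different words, because $t+1$ is the first time at which the shape is proper.
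\end{proof}

By Lemma~\ref{lem:harmonic}, a proper state $x$ defines a random infinite word, which begins with a given word $w$ with probability
$$P_x(w)=h(xw)/h(x).$$
The next lemma plays the role of Kerckhoff's estimate for interval exchange maps \cite{Ke}.

\begin{lem}\label{lem:hit}
Given $m\geq0$ and $\eps>0$, there is $R=R(n,m,\eps)$ with the following property. Let $x$ be a proper state and $L\geq|x|$. Let $\mS$ be a set of words such that every word can be extended into $\mS$ by at most $m$ letters. Then, with probability at least $1-\eps$, the random word has a prefix $w\in\mS$ with $L<|xw|\leq RL$.
\end{lem}

\begin{proof}
Suppose that the random word has reached a state $y$. Let $S$ be the set of continuations $w$ with $|yw|\leq K|y|$. Extend each element of $\partial S$ by at most $m$ letters, so that the whole word lies in $\mS$. By Lemma~\ref{lem:lower} and \eqref{eq:boundary}, this gives an antichain of at least $\delta h(y)|y|^d$ continuations. Each leads to a state of size at most $K_1|y|$, where $K_1=2^{m+1}K$, and so has probability at least $(K_1|y|)^{-d}/h(y)$. One of them is therefore followed with conditional probability at least $\delta K_1^{-d}$.

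Make such a trial at the first time the size exceeds $L_s=(2K_1)^sL$, for $s=0,1,\dots$. These times are finite by \eqref{eq:upper}. The $s$-th trial starts at size at most $2L_s$, so it is decided by the time the size exceeds $L_{s+1}$. Hence the first $s$ trials all fail with probability at most $(1-\delta K_1^{-d})^s$.
\end{proof}

The following is a renewal theorem, of the kind used for counting in \cite{La,GMR}. We prove it directly by a maximum principle.

\begin{thm}\label{thm:linear}
There is a constant $\kappa\in(0,\infty)$, depending only on $n$, such that $Z_x(L)/(h(x)L^d)\to\kappa$ as $L/|x|\to\infty$, uniformly over all proper states $x$.
\end{thm}

\begin{proof}
Put $f(x)=Z_x(1)/h(x)$ and $\kappa=\limsup_{|x|\to0}f(x)$. Then $\kappa$ is finite by \eqref{eq:upper} and positive by Step 2 above. By homogeneity, it suffices to show that $\liminf_{|x|\to0}f(x)\geq\kappa$. For every antichain $\mA$, and for states $x,x'$ of the same shape, we have
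\begin{gather}
f(x)\geq\sum_{w\in\mA}P_x(w)f(xw),\label{eq:super}\\
f(x)\geq c^{-d}f(x')\qquad\text{if }x\leq x'\leq cx.\label{eq:mono}
\end{gather}

Call a sequence of proper states $x_\nu$ \Dfn{extremal} if $|x_\nu|\to0$ and $f(x_\nu)\to\kappa$. Let $x_\nu$ be extremal. Let $\mA_\nu$ be antichains whose total probabilities are bounded away from zero, and on which $|x_\nu w|=O(|x_\nu|)$. We claim that $x_\nu w_\nu$ is extremal for suitable $w_\nu\in\mA_\nu$. We may assume that $\mA_\nu$ does not consist of the empty word. Let $S$ be the set of proper prefixes of its words, so that $\mA_\nu\subseteq\partial S$. By \eqref{eq:upper},
$$
f(x_\nu)\leq O(|x_\nu|^d)+\sum_{w\in\partial S}P_{x_\nu}(w)f(x_\nu w).
$$
The probabilities add up to $1$, and all the values $f(x_\nu w)$ are at most $\kappa+o(1)$. This proves the claim.

Call a proper state $y$ \Dfn{balanced} if one segment is a single vertex and all entries are at least $2^{-3n}|y|$. By Lemma~\ref{lem:spread}, every proper state can be made balanced by at most $3n$ letters. Lemma~\ref{lem:hit} and the claim give an extremal sequence of balanced states $y_\nu$. After relabelling and reversal they all have the same shape $(r;J,a)$, with $a$ a vertex. For a fixed word $w$, the probability $P_{y_\nu}(w)$ is bounded away from zero, because $h(y_\nu)=O(|y_\nu|^{-d})$. By the claim,
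\begin{equation}\label{eq:extremal}
f(y_\nu w)\to\kappa\qquad\text{for every fixed word }w.
\end{equation}

Let $y$ be a balanced state of shape $(r;J,a)$. Applying the last vertex of $J$ rotates the list $rJ$ and preserves the metric on it. The distance from $a$ to the pivot grows by the length of one side of this polygon. Let $\rho$ be the word consisting of $n-1$ such rotations. It restores the shape, and
$$y\rho^t=y+t\,p(y)\chi .$$
Here $p(y)$ is the perimeter of $rJ$, a $2$-gon having two equal sides, and $\chi_{uv}$ is $1$ if $a\in\{u,v\}$ and $0$ otherwise. By Lemma~\ref{lem:spread} there is a word $w_0$ with at most $3n$ letters such that all entries of $\zeta=\chi w_0$ are at least $1$. With $B=2^{6n}$, linearity gives
\begin{equation}\label{eq:twist}
t\,p(y)\zeta\leq y\rho^tw_0\leq(t+B)\,p(y)\zeta .
\end{equation}

Fix $0<\eps<\min(1,\kappa)$ and an integer $t_0\geq(B+1)/\eps$. Call a state $x$ \Dfn{aligned} if, up to relabelling and reversal, it has the shape of $\zeta$ and satisfies $s\zeta\leq x\leq(1+\eps)s\zeta$ for some $s>0$. By \eqref{eq:twist}, every proper state can be aligned by at most $m=6n+nt_0$ letters. Take $R=R(n,m,\eps)$ from Lemma~\ref{lem:hit}, and put $p_\nu=p(y_\nu)$ and $L_\nu=t_0p_\nu|\zeta|$.

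Let $x$ be aligned with $L_\nu<|x|\leq RL_\nu$. Then $t_0<(1+\eps)s/p_\nu\leq(1+\eps)Rt_0$. Hence $t=\lceil(1+\eps)s/p_\nu\rceil$ lies in a finite set independent of $\nu$ and $x$. By \eqref{eq:twist},
$$
x\leq y_\nu\rho^tw_0\leq\big((1+\eps)s+(B+1)p_\nu\big)\zeta\leq(1+\eps)^2x .
$$
By \eqref{eq:mono} and \eqref{eq:extremal}, we can fix $\nu$ so large that $f(x)\geq(1+\eps)^{-2d}(\kappa-\eps)$ for all such $x$.

Finally, let $x$ be any proper state with $|x|\leq L_\nu$. Apply \eqref{eq:super} to the prefix-minimal words which lead to an aligned state with size in $(L_\nu,RL_\nu]$. Lemma~\ref{lem:hit} gives $f(x)\geq(1-\eps)(1+\eps)^{-2d}(\kappa-\eps)$. Now let $\eps\to0$.
\end{proof}

\subsection{The value of the constant}

As in Mirzakhani's work \cite{Mi}, we identify the constant by integrating the counting function over a fundamental domain. We ignore sets of measure zero throughout.

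Let $\mT(v_1\cdots v_m)$ be the space of plane trees with leaves $v_1,\dots,v_m$ in this cyclic order, inner vertices of degree three, and positive lengths on the $2m-3$ edges. We give it the Lebesgue measure in the edge lengths. A tree defines a metric $x$ on its leaves. If $\lambda$ is its total length, then
\begin{equation}\label{eq:perimeter}
x_{v_1v_2}+x_{v_2v_3}+\dots+x_{v_mv_1}=2\lambda .
\end{equation}

Fix $1<l<m$. The subtrees spanned by $v_1,\dots,v_l$ and by $v_l,\dots,v_m$ intersect in the common initial part of the paths from $v_l$ to $v_1$ and from $v_l$ to $v_m$. Let $s$ be its length. Conversely, two trees with these leaves can be \Dfn{glued} along the initial parts of length $s$ of these paths. This gives a bijection
\begin{equation}\label{eq:glue}
\mT(v_1\cdots v_m)\cong
\big\{(\tau',\tau'',s):\ 0<s<\min(x_{v_lv_1},x_{v_lv_m})\big\},
\end{equation}
where $\tau'\in\mT(v_1\cdots v_l)$ and $\tau''\in\mT(v_l\cdots v_m)$. It preserves measure. Indeed, the distances from $v_l$ to all other vertices of a tree arise from the edge lengths by a unitriangular substitution. In these coordinates gluing is the identity map, $s$ being the coordinate of the new inner vertex.

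\begin{lem}\label{lem:integral}
On $\mT(v_1\cdots v_n)$ we have $\int_{\lambda=1}A(v_1\cdots v_n)=C_{n-2}(\pi/2)^d$, where the level set carries the quotient of Lebesgue measure by $d\lambda$.
\end{lem}

\begin{proof}
In \eqref{eq:glue} we have $x_{v_1v_m}=x_{v_1v_l}+x_{v_lv_m}-2s$. As $s$ varies, this takes exactly the values allowed by the triangle inequalities. Fix a triangulation $T$. By induction, the lengths $(x_e)_{e\in T}$ are coordinates on $\mT(v_1\cdots v_n)$. They are constrained only by the triangle inequalities in the triangles of $T$, and the measure is $2^{-(n-2)}\prod dx_e$.

The term of $A$ indexed by $T$ thus gives the measure $2^{-(n-2)}\prod dx_e/x_e$. This measure is invariant under scaling, so we may replace the level set $\lambda=1$ by $x_{v_1v_n}=1$. Now integrate out the $n-2$ triangles one at a time, always taking one whose two free sides belong to no other remaining triangle. If the third side has length $c$, then symmetry and the substitution $b=ta$ give the factor
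$$
\iint_{|a-b|<c<a+b}\frac{da\,db}{ab}
=2\int_0^1\log\frac{1+t}{1-t}\,\frac{dt}t
=4\sum_{j\geq0}\frac1{(2j+1)^2}=\frac{\pi^2}2 .
$$
(This is the integral studied by Passare \cite{Pa}.) So each of the $C_{n-2}$ triangulations contributes $(\pi^2/4)^{n-2}$.
\end{proof}

Let $\mX$ be the disjoint union of the spaces $\mT(rJ)\times\mT(Ir)$ over the $n-2$ proper shapes up to relabelling. It has dimension $d$. Joining the two trees at $r$, we regard its points as proper states. We again write $\lambda$ for the total length.

\begin{lem}\label{lem:volume}
The set $\{y\in\mX:|y|\leq1\}$ has volume $\Omega=2^{-d}[t^d]\sec^4t$.
\end{lem}

\begin{proof}
Put $m=n-1$. A point of $\mX$ is a tree in $\mT(v_1\cdots v_m)$ together with a point, the pivot, on the path from $v_1$ to $v_m$. Its size is the diameter of the tree. By \eqref{eq:perimeter} and cyclic symmetry,
$$
\Omega=\int_{\mathrm{diam}\leq1}x_{v_1v_m}=\frac2m\int_{\mathrm{diam}\leq1}\lambda .
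$$
Consider plane trees as above with one distinguished leaf and $j\geq1$ further leaves. Their \Dfn{height} is the largest distance from the distinguished leaf. Let $\varphi(t)$ be the volume of the set of those of height at most $t$, summed over $j$, and let $\psi(t)$ be the corresponding integral of $\lambda$. These are formal power series, whose $j$-th terms have degrees $2j-1$ and $2j$. Removing the edge at the distinguished leaf leaves either a point or an ordered pair of such trees. Hence
$$\varphi'=1+\varphi^2,\qquad\psi'=\varphi+2\varphi\psi,$$
so that $\varphi=\tan t$ and $\psi=\frac12\tan^2t$.

Cut a tree of diameter $2t$ at the midpoint of a longest path. This gives two trees of height exactly $t$. With the other edges fixed, the length of the cut edge has differential $2\,dt$. An ordered pair of halves, together with one of the $m$ choices for $v_1$, gives each labelled tree twice. Writing $\langle\cdot\rangle$ for the term of degree $2m-3=d-1$, we obtain
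$$
\Omega=\frac2m\cdot\frac m2\int_0^{1/2}\langle2\varphi'\psi'\rangle\,2\,dt .
$$
Since $4\varphi'\psi'=(\sec^4t)'$, the claim follows.
\end{proof}

\begin{thm}\label{thm:kappa}
The constant $\kappa$ of Theorem~\ref{thm:linear} equals $\kappa_n$.
\end{thm}

\begin{proof}
Let $y\in\mX$ have shape $(k;J,I)$. Write $JkI=v_1\cdots v_n$ and $s(y)=\min(y_{kv_1},y_{kv_n})$. Glue the two trees of $y$ as in \eqref{eq:glue}, but with the extreme value $s=s(y)$. If the minimum is attained at $v_1$, then $v_1$ becomes an interior point of an edge on the path from $k$ to $v_n$. We obtain a point $\Pi y\in\mX$ with pivot $v_1$, remaining list $v_2\cdots v_n$, and $k$ in its first segment. The other case is symmetric. By construction
$$(\Pi y)k=y,\qquad\lambda(\Pi y)=\lambda(y)-s(y).$$
Conversely, for $x\in\mX$ and any letter $k$, the state $xk$ consists of the two subtrees of $x$ spanned by the polygons of $xk$. They intersect in the path from $k$ to the old pivot, so $\Pi(xk)=x$. Thus $(x,k)\mapsto xk$ is a bijection onto $\mX$. It preserves measure, as we see by again using the distances from $k$ as coordinates.

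Put $\mD=\{y\in\mX:\lambda(\Pi y)\leq1<\lambda(y)\}$. A sequence $y,\Pi y,\Pi^2y,\dots$ meets $\mD$ at most once. Hence, for measurable $E\subseteq\mD$,
\begin{equation}\label{eq:unfold}
\int_EZ_x(L)\,dx=\vol\{y:\ |y|\leq L,\ \Pi^ty\in E\text{ for some }t\geq0\}.
\end{equation}

We claim that $\lambda_\infty(y)=\lim_t\lambda(\Pi^ty)$ vanishes almost everywhere. This function is homogeneous of degree one, and almost every ray in $\mX$ meets $\mD$ in an interval of positive length. If the claim were false, $E=\mD\cap\{\lambda_\infty>0\}$ would therefore have positive measure. By \eqref{eq:unfold} and scaling,
$$
L^{-d}\int_EZ_x(L)\,dx\leq\vol\{y:\ |y|\leq1,\ 0<\lambda_\infty(y)\leq1/L\}.
$$
The right side tends to zero. By Theorem~\ref{thm:linear} and Fatou's lemma the left side does not. This proves the claim, and so
$$
\int_\mD Z_x(L)\,dx=\vol\{y:\ |y|\leq L,\ \lambda(y)>1\}=\Omega L^d+O(1).
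$$

Next glue the two trees of $y\in\mD$ with $s=\lambda(y)-1$. By \eqref{eq:glue}, this identifies $\mD$ with $n-2$ copies of the level set $\lambda=1$ in $\mT(v_1\cdots v_n)$, one for each position $l$ of the pivot. Using \eqref{eq:catalan}, then \eqref{eq:perimeter} with cyclic symmetry, and finally Lemma~\ref{lem:integral}, we get
\begin{align*}
\int_\mD h
&=\int_{\lambda=1}\sum_{1<l<n}A(v_1\cdots v_l)A(v_l\cdots v_n)\\
&=\int_{\lambda=1}x_{v_1v_n}A(v_1\cdots v_n)=\frac2n\,C_{n-2}\Big(\frac\pi2\Big)^d .
\end{align*}
In particular $h$ is integrable on $\mD$. By \eqref{eq:upper} and dominated convergence, $\kappa\int_\mD h=\Omega$. Lemma~\ref{lem:volume} completes the proof.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$n$&3&4&5&6&7\\\hline
$\pi^{2n-4}\kappa_n$&$3$&$7/3$&$47/45$&$251/735$&$553/6075$\\\hline
\end{tabular}
\medskip
\caption{The constants $\kappa_n$ for $3\leq n\leq7$.}
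\end{table}

\section{Counting Quivers}\label{sec:quivers}

\subsection{The number of descendants of a fork}

We write $q(G)$ for the array of multiplicities of a quiver $G$. Arrays which are compared with a fork are given the shape of that fork.

\begin{lem}\label{lem:sandwich}
Let $F$ be a fork.
\begin{enumerate}
\item If $q(F)\geq2e^x$ for an array $x$, then $q(Fw)\geq2e^{xw}$ for all words $w$.
\item Let $y$ be a metric with $q(F)\leq\frac12e^y$. Suppose that $y_{uc}+y_{cv}-y_{uv}\geq1$ for all distinct $u,c,v$, except possibly when $c$ is the pivot and $u,v$ lie in different segments. Then $q(Fw)\leq\frac12e^{yw}$ for all words $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $q'_{uv}\geq\frac12q_{uk}q_{kv}$ for separated pairs. For (2) we show that the hypotheses pass to $Fk$ and $yk$. For a separated pair,
$$
q'_{uv}\leq q_{uk}q_{kv}+q_{uv}\leq\Big(\frac14+\frac1{2e}\Big)e^{y_{uk}+y_{kv}}\leq\frac12e^{(yk)_{uv}}.
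$$
It remains to bound the excess $(yk)_{uc}+(yk)_{cv}-(yk)_{uv}$. If $u,c,v$ lie in one polygon of $yk$, the excess is unchanged. Such a triple was not exceptional before, because $k$ separates the old pivot from the whole old segment not containing $k$. If the three vertices do not lie in one polygon and $c=k$, the triple is exceptional. In the remaining case we may assume that $k$ separates $c$ from $v$. If $u$ lies in the new segment of $c$, the excess equals that of $(u,c,k)$, which we have just treated. Otherwise it is at least $2y_{ck}\geq2\log6$.
\end{proof}

Call a fork $G$ \Dfn{$\eps$-linear} if there is a state $y$ with
\begin{equation}\label{eq:linear}
(1+\eps)^{-1}yw\leq\log q(Gw)\leq yw\qquad\text{for all words }w.
\end{equation}
All descendants of such a fork are again $\eps$-linear.

\begin{lem}\label{lem:linearise}
For every $\eps>0$ there is $m=m(n,\eps)$ such that every fork has an $\eps$-linear descendant at depth at most $m$.
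\end{lem}

\begin{proof}
For a fork $F$, let $D=D(F)$ be the least non-negative number such that $q_{uv}\leq e^Dq_{uc}q_{cv}$ for all distinct $u,c,v$. We first show that $D(Fk)\leq D+1$. Since multiplicities do not decrease, only separated pairs $u,v$ need attention. For $c=k$ we have $q'_{uv}\leq2e^Dq_{uk}q_{kv}$. Otherwise we may assume that $k$ separates $c$ from $v$, and Lemma~\ref{lem:fork} gives
$$
q'_{uv}\leq q_{uv}+q_{uk}q_{kv}\leq e^Dq_{uc}(q_{cv}+q_{ck}q_{kv})\leq\tfrac52e^Dq'_{uc}q'_{cv}.
$$

Let $M\geq\log\frac32$ be the largest entry of $\log(q(F)/2)$. Then $D(F)\leq M$. A word from Lemma~\ref{lem:spread} makes all entries of $\log(q/2)$ at least $M$, and one further letter produces an entry at least $2M$. After $t$ such rounds we reach a fork $G$ for which all entries of $x=\log(q(G)/2)$ are at least $2^{t-1}M$, while $D(G)\leq M+(3n+1)t$. For a suitable $t=t(n,\eps)$, all entries of $\eps x$ are at least $D(G)+2$.

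The array $y=\log q(G)+D(G)+1$ satisfies the hypotheses of Lemma~\ref{lem:sandwich}(2), and $y\leq(1+\eps)x$. So both inequalities in \eqref{eq:linear} hold. For any letter $k$ the array $yk$ is a state, and hence $Gk$ is $\eps$-linear.
\end{proof}

Let $b_F(N)$ be the number of words $w$ with $|Fw|\leq N$.

\begin{thm}\label{thm:fork}
For every fork $F$, the limit
$$H_\infty(F)=\lim_{t\to\infty}\sum_{w\text{ of length }t}H(Fw)$$
exists and is finite, and $b_F(N)/(\log N)^d\to\kappa_nH_\infty(F)$. Moreover, for all $N\geq2$,
\begin{equation}\label{eq:uniform}
H_\infty(F)\geq(4\log|F|)^{-d},\qquad b_F(N)\leq H_\infty(F)\,(8\log N)^d .
\end{equation}
\end{thm}

\begin{proof}
Attach four numbers to each fork $G$: the lower and upper limits of $b_G(N)/(\kappa_n(\log N)^d)$, and those of $\sum_{w\text{ of length }t}H(Gw)$. If $G$ is $\eps$-linear with state $y$, then
$$Z_y(\log N-2\log n)\leq b_G(N)\leq Z_y((1+\eps)\log N).$$
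By Theorems~\ref{thm:linear} and~\ref{thm:kappa} and Lemma~\ref{lem:harmonic}, all four numbers of $G$ then lie between $h(y)$ and $(1+\eps)^dh(y)$.

Let $x$ be the state of the shape of $F$ with entries $1/5$ within each polygon and $2/5$ between the two segments. Since $2e^{2/5}<3$, Lemma~\ref{lem:sandwich}(1) gives $\log q(Fw)\geq xw$ for all $w$. In the same way as above, the four numbers of $Fw$ are therefore at most $h(xw)$.

By Lemmas~\ref{lem:hit} and~\ref{lem:linearise}, there is a length $t$ such that the words $w$ of length $t$ for which $Fw$ is not $\eps$-linear satisfy $\sum h(xw)\leq\eps h(x)$. For the other words of length $t$, choose states $y_w$ for $Fw$ as in \eqref{eq:linear}, and put $Y=\sum h(y_w)$. Then $Y\leq h(x)$, because $y_w\geq xw$. Summing over all words of length $t$, we see that the four numbers of $F$ lie between $Y$ and $(1+\eps)^dY+\eps h(x)$. As $\eps$ is arbitrary, they coincide.

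For the first inequality in \eqref{eq:uniform}, apply Lemma~\ref{lem:sandwich}(2) to the constant array $y=\log(2|F|)$. For any letter $k$ this gives $H_\infty(F)\geq h(yk)\geq(2\log(2|F|))^{-d}\geq(4\log|F|)^{-d}$.

For the second, we may assume that $S=\{w:|Fw|\leq N\}$ is not empty. The definition of $H_\infty$ gives $H_\infty(F)=\sum_{w\in\partial S}H_\infty(Fw)$. By \eqref{eq:square} and the first inequality, each term is at least $(8\log N)^{-d}$. There are more than $\#S=b_F(N)$ terms.
\end{proof}

\subsection{The number of quivers in an arbitrary class}

Recall that $\omega(Q)=\sum_FH_\infty(F)$, where $F$ runs over the isomorphism classes of roots in the class of $Q$.

\begin{thm}\label{thm:main}
We have $a_Q(N)/(\log N)^d\to\kappa_n\omega(Q)$ in $[0,\infty]$. The limit is zero if and only if the class of $Q$ is finite.
\end{thm}

\begin{proof}
A finite class contains no fork, so both sides vanish. An infinite class contains a root, by Lemma~\ref{lem:near} and \eqref{eq:forest}, and then $\omega(Q)>0$ by \eqref{eq:uniform}.

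By \eqref{eq:forest}, the number of forks counted by $a_Q(N)$ is $\sum_Fb_F(N)$. If $\omega(Q)=\infty$, the assertion follows from Theorem~\ref{thm:fork} and Fatou's lemma. Suppose that $\omega(Q)<\infty$. Then \eqref{eq:uniform} and dominated convergence give
$$\sum_Fb_F(N)/(\log N)^d\to\kappa_n\omega(Q).$$

It remains to show that the other quivers are negligible. For each non-fork $G$ in the class, choose a shortest sequence of mutations leading to a fork $F$. By Lemma~\ref{lem:near} it has length at most $m=m(n)$. The quiver preceding $F$ is not a fork, so the last mutation is at the pivot of $F$, and $F$ is a root. By \eqref{eq:square} we have $\log|F|\leq2^m\log|G|$. Each root arises from at most $(n+1)^m$ isomorphism classes $G$. Hence \eqref{eq:uniform} gives
$$
\sum_{G\text{ not a fork}}(\log|G|)^{-d}\leq(n+1)^m\,2^{(m+2)d}\,\omega(Q)<\infty .
$$
The contribution of $G$ to $a_Q(N)/(\log N)^d$ is at most $(\log|G|)^{-d}$ and tends to zero. By dominated convergence, so does the sum of these contributions.
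\end{proof}

\begin{eg}
For $n=3$ we have $H=1/(\log a\log b)$, where $a$ and $b$ are the two smaller multiplicities of the fork. The class of the oriented triangle with multiplicities $3,3,3$ has a single root, with multiplicities $3,3,6$. Here we recover the main term of Zagier's theorem \cite{Za}, though not his error term.
\end{eg}

\begin{eg}
Let $Q$ have $m\geq3$ arrows $u\to v$ for all $1\leq u<v\leq n$. Mutation at $1$ or $n$ gives an isomorphic quiver, so the roots are the forks $\mu_kQ$ with $1<k<n$. Let $x$ be the state of the shape of $\mu_kQ$ with entries $1$ within each polygon. Then $h(x)=C_{k-2}C_{n-k-1}$, and the two parts of Lemma~\ref{lem:sandwich} apply to $x\log(m/2)$ and $x\log(2m)$. Summing over $k$ gives
$$
\frac{C_{n-2}}{(\log 2m)^{2n-4}}\leq\omega(Q)\leq\frac{C_{n-2}}{(\log(m/2))^{2n-4}} .
$$
\end{eg}

\subsection{The number of quivers in a generic class}

The class of a quiver with oriented triangles may contain infinitely many non-forks, even if all multiplicities are large. So the finiteness of $\omega(Q)$ needs a separate argument.

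\begin{thm}\label{thm:generic}
Suppose that all multiplicities of $Q$ are at least $3$ and that no single mutation of $Q$ lowers a multiplicity. Then $0<\omega(Q)<\infty$.
\end{thm}

\begin{proof}
Positivity follows from Lemma~\ref{lem:near}. By Theorem~\ref{thm:main}, it remains to prove that $a_Q(N)=O((\log N)^d)$. The second hypothesis says that
\begin{equation}\label{eq:nodescent}
2q_{uv}\leq q_{uk}q_{kv}\qquad\text{whenever $u,k,v$ form an oriented triangle.}
\end{equation}
Mutations at sinks and sources preserve the multiplicities and the oriented triangles. They therefore produce only finitely many quivers $Q'$, all satisfying the hypotheses. Every other quiver in the class has the form $Q_t=\mu_{k_t}\cdots\mu_{k_1}Q'$, where $k_1$ is neither a sink nor a source of $Q'$, and $k_{s+1}\neq k_s$.

We construct inductively proper shapes $\sigma_s$ with pivot $k_s$, whose segments are divided into intervals called blocks, such that:
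\begin{enumerate}
\item $Q_s$ satisfies the definition of a fork of shape $\sigma_s$, except possibly for the directions of the arrows within a block;
\item $Q_s$ and $Q'$ have the same full subquiver on each block;
\item the $s$-th mutation gives $q'_{uv}\geq\frac12q_{uk_s}q_{k_sv}$ for every separated pair.
\end{enumerate}
Note that the bound in (3) exceeds $\max(q_{uk_s},q_{k_sv})$. For $s=1$, the segments are the in-neighbours and the out-neighbours of $k_1$ in $Q'$, in any order, and each is one block. The three properties follow from \eqref{eq:nodescent}.

Now let $k=k_{s+1}$ lie in the block $W$. Reorder $W$ so that the in-neighbours of $k$ come before $k$ and its out-neighbours after $k$. Then $k$ has the same in-neighbours in $Q_s$ as in $\sigma_s$. Consider a separated pair $u,v$. If both lie in $W$, then (2) and \eqref{eq:nodescent} show that at most half of the added arrows are cancelled. If not, then $u$ and $v$ do not share a block. All arrows among $u,k,v$ are then directed according to $\sigma_s$, and the proof of Lemma~\ref{lem:fork} applies. So the three properties hold for $\sigma_{s+1}=\sigma_sk$, with $W$ replaced by the blocks $W_{<k}$ and $W_{>k}$, and with the old pivot as a new block.

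A block with more than one vertex has been an interval inside a block, with the same internal order, at all earlier stages. Each reordering can therefore be made already in $\sigma_1$, without affecting the earlier steps. Thus there is a single proper shape $\sigma$, depending on the sequence, with $\sigma_s=\sigma k_2\cdots k_s$ for all $s\leq t$.

Let $x_\sigma$ be the state of shape $\sigma$ with entries $1/5$ within each polygon and $2/5$ between the segments. By (3), as in Lemma~\ref{lem:sandwich}(1), we have $\log q(Q_t)\geq x_\sigma k_2\cdots k_t$. For each $Q'$, the number of sequences with $|Q_t|\leq N$ is thus at most $\sum_\sigma Z_{x_\sigma}(\log N)$. This is $O((\log N)^d)$ by \eqref{eq:upper}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:generic} together give the theorem stated in the introduction.

\begin{proof}[Proof of the Corollary]
Condition \eqref{eq:nodescent} holds if all multiplicities lie between $\sqrt{2M}$ and $M$, and for $M\geq5$ they are then at least $3$. The proportion of quivers excluded by this requirement is $O(M^{-1/2})$. For an acyclic quiver, \eqref{eq:nodescent} is vacuous. The statement about algebras follows from the results of \cite{BMR,BIRS} recalled in the introduction.
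\end{proof}

\begin{rmk}\label{rmk:double}
The bound $3$ in Theorem~\ref{thm:generic} cannot be lowered. Suppose that $Q$ has exactly two arrows $u\to v$, and mutate repeatedly at the tail of this double arrow. For another vertex $z$, let $\xi_t$ be the signed number of arrows from $z$ to the tail after $t$ steps. The signed number from the head to $z$ is then $\xi_{t-1}$, and
$$\xi_{t+1}-2\xi_t+\xi_{t-1}=2\max(-\xi_t,0).$$
Each negative term raises the slope by at least $2$, so the sequence is eventually a non-negative arithmetic progression. Once this holds for every $z$, the multiplicities not involving $u$ or $v$ stay fixed. Running the recurrence backwards shows that the progression is constant only if $\xi_{-1}=\xi_0\geq0$. If this fails for some $z$, then $a_Q(N)\geq cN$ for some $c>0$ and all large $N$, and hence $\omega(Q)=\infty$.

In particular, an acyclic quiver with all multiplicities at least $2$ has finite weight if and only if no multiplicity equals $2$. We do not know a criterion of this kind for arbitrary quivers.
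\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ba} Arthur Baragar, \emph{The exponent for the Markoff--Hurwitz equations}, Pacific Journal of Mathematics \textbf{182} (1998), 1--21.

\bibitem{BPRS} Janine Bastian, Thomas Prellberg, Martin Rubey, and Christian Stump, \emph{Counting the number of elements in the mutation classes of $\tilde A_n$-quivers}, Electronic Journal of Combinatorics \textbf{18} (2011), arXiv:0906.0487.

\bibitem{BIRS} Aslak Bakke Buan, Osamu Iyama, Idun Reiten, and David Smith, \emph{Mutation of cluster-tilting objects and potentials}, American Journal of Mathematics \textbf{133} (2011), 835--887.

\bibitem{BMR} Aslak Bakke Buan, Bethany Marsh, and Idun Reiten, \emph{Cluster mutation via quiver representations}, Commentarii Mathematici Helvetici \textbf{83} (2008), 143--177.

\bibitem{BT} Aslak Bakke Buan and Hermund Andr\'e Torkildsen, \emph{The number of elements in the mutation class of a quiver of type $D_n$}, Electronic Journal of Combinatorics \textbf{16} (2009), Research Paper 49.

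\bibitem{BN} Amanda Burcroff and Scott Neville, \emph{Eventual sign coherence}, arXiv:2605.12865.

\bibitem{Er} Tucker J. Ervin, \emph{New hereditary and mutation-invariant properties arising from forks}, Electronic Journal of Combinatorics \textbf{31} (2024), Paper 1.16.

\bibitem{FSTT} Anna Felikson, Michael Shapiro, Hugh Thomas, and Pavel Tumarkin, \emph{Growth rate of cluster algebras}, Proceedings of the London Mathematical Society \textbf{109} (2014), 653--675.

\bibitem{FST} Anna Felikson, Michael Shapiro, and Pavel Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, Journal of the European Mathematical Society \textbf{14} (2012), 1135--1180.

\bibitem{FT} Anna Felikson and Pavel Tumarkin, \emph{Acyclic cluster algebras, reflection groups, and curves on a punctured disc}, Advances in Mathematics \textbf{340} (2018), 855--882.

\bibitem{FN} Sergey Fomin and Scott Neville, \emph{Long mutation cycles}, arXiv:2304.11505.

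\bibitem{FZ} Sergey Fomin and Andrei Zelevinsky, \emph{Cluster algebras I: Foundations}, Journal of the American Mathematical Society \textbf{15} (2002), 497--529.

\bibitem{GMR} Alex Gamburd, Michael Magee, and Ryan Ronan, \emph{An asymptotic formula for integer points on Markoff--Hurwitz varieties}, Annals of Mathematics \textbf{190} (2019), 751--809.

\bibitem{Ke} Steven P. Kerckhoff, \emph{Simplicial systems for interval exchange maps and measured foliations}, Ergodic Theory and Dynamical Systems \textbf{5} (1985), 257--271.

\bibitem{La} Steven P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Mathematica \textbf{163} (1989), 1--55.

\bibitem{Mi} Maryam Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Annals of Mathematics \textbf{168} (2008), 97--125.

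\bibitem{Pa} Mikael Passare, \emph{How to compute $\sum1/n^2$ by solving triangles}, American Mathematical Monthly \textbf{115} (2008), 745--752.

\bibitem{To} Hermund Andr\'e Torkildsen, \emph{Counting cluster-tilted algebras of type $A_n$}, International Electronic Journal of Algebra \textbf{4} (2008), 149--158.

\bibitem{Wa} Matthias Warkentin, \emph{Exchange graphs via quiver mutation}, Dissertation, Technische Universit\"at Chemnitz, 2014.

\bibitem{Za} Don Zagier, \emph{On the number of Markoff numbers below a given bound}, Mathematics of Computation \textbf{39} (1982), 709--723.

\end{thebibliography}
\end{document}
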